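# A uniqueness theorem for unique information and non-exempt disparity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partial information decomposition has many competing measures. We prove a Shannon-type characterization: for any number of sources, normalization, data processing, additivity and the absence of redundancy between independent sources determine a single measure of union information. For two sources this forces the decomposition of Bertschinger, Rauh, Olbrich, Jost and Ay (BROJA). We assume neither continuity nor the disputed hypothesis that only the source–target marginals matter. That hypothesis follows from data processing alone, through a new formula: unique information is the shortest-path cost generated by conditional mutual information. None of the axioms can be dropped. As applications, we characterize statistically visible non-exempt disparity in algorithmic fairness and give the counterfactual measure of Dutta et al. an exact meaning as a minimal leakage.

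## 1. Introduction

Dutta, Venkatesh, Mardziel, Datta and Grover [1] measure the part of a decision's disparity that cannot be explained by designated critical features. Their measure is built from *unique information*. They leave open whether it can be characterized uniquely, as Shannon characterized entropy, and what its operational meaning is. Behind this lies the basic problem of partial information decomposition [2]: which measure of unique information is the right one?

Random variables are finite-valued unless stated otherwise, and logarithms are natural. Let $S$ be a target and $Y=(Y_1,\dots,Y_m)$ a list of sources. A *union information* $V(S;Y)$ is meant to measure the information available from at least one source. The remainder $I(S;Y)-V$ is the synergy. For $m=2$, the number $V$ determines the whole decomposition:

$$
\mathrm{Unique}_1=V-I(S;Y_2),\quad \mathrm{Unique}_2=V-I(S;Y_1),\quad \mathrm{Redundancy}=I(S;Y_1)+I(S;Y_2)-V.
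$$

Let $\Delta$ be the set of laws of $(S,Y)$ with the given pair marginals $P_{SY_i}$. The measure of [3] and of Griffith and Koch [4] is

$$
V^*(S;Y)=\min_{Q\in\Delta}I_Q(S;Y).
$$

Its unique information is $UI(S;B\setminus A)=V^*(S;A,B)-I(S;A)=\min_{Q\in\Delta} I_Q(S;B\mid A)$.

### Previous results

- Bertschinger et al. [3] *assume* that $V$ depends only on the pair marginals. This assumption, called $(*)$, is disputed [7, 12]. With nonnegativity it gives $V\le V^*$. For equality they also assume that every set $\Delta$ contains a law with zero synergy, which is then equivalent to the conclusion.
- Kolchinsky [5] obtains $V^*$ from axioms that take the Blackwell order as given and require the union to be realized by a random variable.
- Rauh et al. [6] show that BROJA is the only additive and continuous decomposition among those they examine. A 2026 review [7] counts at least 19 proposals and reports no consensus.
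- $UI$ is monotone in its arguments [8] and obeys a triangle inequality [9]. The quantity $V^*$ has an interpretation in broadcast channels [10], which is exact under non-signaling assistance [11].

### New results

Let $V$ be a real function of the law of $(S,Y_1,\dots,Y_m)$, unchanged by relabelling values. Consider four axioms.

**(V1) Normalization.** $V(S;A,\dots,A)=I(S;A)$.

**(V2) Data processing.** If $Y_i$ is a function of $Y_i'$, then replacing $Y_i$ by $Y_i'$ increases $V$ by an amount between $0$ and $I(S;Y_i')-I(S;Y_i)$.

**(V3) Additivity.** If $(S,Y)$ and $(S',Y')$ are independent, then
$$V(SS';Y_1Y_1',\dots,Y_mY_m')=V(S;Y)+V(S';Y').$$

**(V4) Independence.** If the sources are mutually independent, and also mutually independent given $S$, then $V(S;Y)=\sum_i I(S;Y_i)$.

For two sources, (V2) says that processing a source increases neither its unique nor its redundant information. Axiom (V4) says that sources independent in both senses have no redundancy.

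**Theorem 1 (uniqueness).** For every $m\ge2$, exactly one function satisfies (V1)–(V4), namely $V^*$.

Symmetry, nonnegativity, continuity and $(*)$ are not assumed.

For jointly distributed $(S,A,B)$, define the *path cost*

$$
d(A\to B)=\inf\sum_{t=1}^{k} I(S;W_t\mid W_{t-1}).
$$

The infimum is over all $k$ and all variables $W_0=A,W_1,\dots,W_k=B$ on extensions of the probability space. A process that keeps only its current state acquires $I(S;W_t\mid W_{t-1})$ about $S$ at step $t$. So $d$ is the least total information about $S$ needed to turn $A$ into $B$. The path must end at the variable $B$ itself.

**Theorem 2 (path formula).** $d(A\to B)=UI(S;B\setminus A)$.

**Corollary 3.**

(a) Axiom (V2) implies $(*)$.

(b) Axioms (V1) and (V2) imply $V\le V^*$.

(c) Let a redundancy function $I_\cap$ satisfy the Williams–Beer axioms [2] and depend only on the joint law of its arguments, up to relabelling. Suppose its lattice atoms are nonnegative for all systems of three predictors. Then $I_\cap(S;Y_1,Y_2)$ satisfies $(*)$ and is at least the BROJA redundancy.

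Thus the disputed assumption already follows from the original requirements of Williams and Beer.

**Theorem 4 (sharpness).** For $m=2$, uniqueness fails if any one axiom, or either inequality in (V2), is removed. Moreover, there is a symmetric, nonnegative, continuous decomposition other than BROJA that satisfies (V1)–(V3) and the identity axiom of [19].

Section 6 gives the consequences for fairness.

## 2. Preliminaries

Write $h$ for binary entropy and use script letters for alphabets. Suppose $B$ equals a function of $A$ except with probability at most $\eta\le\frac12$. Conditioning on the error indicator gives

$$
I(S;B\mid A)\le h(\eta)+\eta\log\min(|\mathcal S|,|\mathcal B|). \tag{1}
$$

The cost $d(A\to B)$ depends only on the law of $(S,A,B)$, since the interior of a path can be drawn from its conditional law given $(S,A,B)$. Paths can therefore be concatenated:

$$
d(A\to C)\le d(A\to B)+d(B\to C). \tag{2}
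$$

Reversing a path and using $I(S;W'\mid W)-I(S;W\mid W')=I(S;W')-I(S;W)$ gives

$$
d(A\to B)-d(B\to A)=I(S;B)-I(S;A). \tag{3}
$$

**Lemma 5.** If (V2) holds in the $i$-th argument, then replacing $Y_i$ by any variable $B$ increases $V$ by at most $d(Y_i\to B)$, and hence by at most $I(S;B\mid Y_i)$.

*Proof.* Display only the $i$-th argument. By (V2),
$$V(W_t)\le V\big((W_{t-1},W_t)\big)\le V(W_{t-1})+I(S;W_t\mid W_{t-1}).$$
Sum along a path. ∎

The next lemma is known for two sources [3, 8].

**Lemma 6.** $V^*$ satisfies (V1)–(V4).

*Proof.* (V1) Every $Q\in\Delta$ has $I_Q(S;Y)\ge I(S;A)$, and the true law attains this value.

(V2) Applying the function to $Y_i'$ in an optimal coupling gives the lower bound. For the upper bound, take an optimal $Q$ for $Y$. Draw $Y_i'$ from its true conditional law given $(S,Y_i)$, independently of the other sources $Y_{-i}$. The information increases by
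$$I(S;Y_i'\mid Y)\le I(S,Y_{-i};Y_i'\mid Y_i)=I(S;Y_i'\mid Y_i).$$

(V3) Product couplings give "$\le$". Since $S$ and $S'$ are independent, every coupling satisfies $I_Q(SS';YY')\ge I_Q(S;Y)+I_Q(S';Y')$, which gives "$\ge$".

(V4) Under the hypothesis, $P(s\mid y)=P(s)\prod_i P(y_i\mid s)/P(y_i)$ for all $y$ in the product of the supports. For $Q\in\Delta$, Gibbs' inequality gives
$$H_Q(S\mid Y)\le-\mathbb E_Q\log P(S\mid Y)=H(S)-\sum_iI(S;Y_i),$$
with equality at $Q=P$. ∎

## 3. The path formula

The main step shows that the noise in an observation can be replaced at no cost, provided it is done slowly.

**Lemma 7.** If $(S,A)$ and $(S,B)$ have the same law, then $d(A\to B)=0$.

We spread the observation over a cycle whose length is of order $\ell$. A local move then costs $O(\ell^{-2})$. A diffusive walk would need order $\ell^2$ moves to forget its starting point, but a walk with a hidden direction needs only order $\ell$. The walk combines slice sampling [13] with the lifting idea of Diaconis, Holmes and Neal [14].

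*Proof.* Let the common alphabet be $\{0,\dots,q-1\}$. Fix $\varepsilon\in(0,\frac12)$ and integers $\ell\ge2$ and $r\ge1$. Put $N=2q\ell$.

**Step 1: smoothing.** Let $R,R'$ be independent and uniform on $\{0,\dots,\ell-1\}$. Using fresh randomness, let $X^A=2\ell A+R+R'$ with probability $1-\varepsilon$, and otherwise let $X^A$ be uniform on $\mathbb Z_N$. Define $X^B$ from $B$ in the same way. Then $I(S;X^A\mid A)=0$, and $B=\lfloor X^B/(2\ell)\rfloor$ except with probability at most $\varepsilon$.

Given $S=s$, the variables $X^A$ and $X^B$ have the same law $w_s$. The mass function of $R+R'$ is at most $1/\ell$ and changes by at most $1/\ell^2$ between neighbouring points. Hence, for all $x\in\mathbb Z_N$,

$$
\frac{\varepsilon}{N}\le w_s(x)\le\frac1\ell,\qquad
\left|\frac{w_s(x\pm1)}{w_s(x)}-1\right|\le\theta:=\frac{2q}{\varepsilon\ell}. \tag{4}
$$

**Step 2: one round of the walk.** Given $S=s$, start from a position $X_0\sim w_s$. Independently draw:

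- a real height $u$, uniform on $(0,w_s(X_0)]$;
- a direction $\sigma$, uniform on $\{\pm1\}$;
- an integer $D$, uniform on $\{0,\dots,N-1\}$, followed by a uniform $D$-element set of *active times* in $\{1,\dots,N-1\}$.

At an inactive time nothing changes. At an active time apply

$$
\Phi_s(x,u,\sigma)=
\begin{cases}
(x+\sigma,u,\sigma)&\text{if }u\le w_s(x+\sigma),\\
(x,u,-\sigma)&\text{otherwise.}
\end{cases}
$$

Our path consists only of the positions $X_0,\dots,X_{N-1}$, which are finite-valued.

For fixed $u$, the map $\Phi_s$ permutes $\{x:w_s(x)\ge u\}\times\{\pm1\}$. Indeed, the preimage of $(x,\sigma)$ is $(x-\sigma,\sigma)$ if $w_s(x-\sigma)\ge u$, and is $(x,-\sigma)$ otherwise. So $\Phi_s$ preserves the uniform law on $\{(x,u,\sigma):0<u\le w_s(x)\}$, which is the initial law.

Consequently, given $S=s$, the state at each fixed time has this uniform law and is independent of the set of active times. Each time is active with probability $\mathbb ED/(N-1)=\frac12$.

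**Step 3: the cost of a round.** By Step 2 and (4),

$$
\Pr(X_t=x\pm1\mid X_{t-1}=x,S=s)=\frac14\min\Big(1,\frac{w_s(x\pm1)}{w_s(x)}\Big)=\frac{1-\alpha_\pm}{4},
$$

where $0\le\alpha_\pm\le\theta$. Otherwise $X_t=x$.

Compare this with the kernel that moves left, stays, or moves right with probabilities $\frac14,\frac12,\frac14$. The relative entropy is at most the $\chi^2$-divergence, which equals
$$\frac{\alpha_+^2+\alpha_-^2}{4}+\frac{(\alpha_++\alpha_-)^2}{8}\le\theta^2.$$
The comparison kernel does not depend on $s$, so $I(S;X_t\mid X_{t-1})\le\theta^2$. A round therefore costs at most $N\theta^2=8q^3/(\varepsilon^2\ell)$.

**Step 4: mixing.** From any starting position, (4) shows that $u\le\varepsilon/N$ has probability at least $c:=\varepsilon/(2q)$. On this event the walk never turns, and it ends at $X_0+\sigma D$, which is uniform on $\mathbb Z_N$. So every entry of the transition matrix of a round is at least $c/N$. After $r$ rounds with fresh randomness, any two initial laws are within $(1-c)^r$ in total variation.

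Run $r$ rounds from $X^A$ and from $X^B$, obtaining $\tilde X^A$ and $\tilde X^B$. Conditionally on $(S,A,B,X^A,X^B)$, couple the two endpoints so that they differ with probability at most $(1-c)^r$. Apply (2) to

$$
A\to X^A\to\tilde X^A\to\tilde X^B\to X^B\to B.
$$

Since $I(S;\tilde X^B)=I(S;X^B)$, equation (3) shows that the reversed leg costs the same as the forward one. Write $\varphi(\eta)=h(\eta)+\eta\log|\mathcal S|$. Once $(1-c)^r\le\frac12$, inequality (1) gives

$$
d(A\to B)\le\frac{16rq^3}{\varepsilon^2\ell}+\varphi\big((1-c)^r\big)+\varphi(\varepsilon).
$$

Let $\ell\to\infty$, then $r\to\infty$, then $\varepsilon\to0$. ∎

**Proof of Theorem 2.** Adjoin $B'$ so that $(S,A,B')$ has the optimal law in the definition of $UI$. By (2) and Lemma 7,
$$d(A\to B)\le I(S;B'\mid A)+d(B'\to B)=UI(S;B\setminus A).$$
Conversely, Lemmas 5 and 6 give
$$V^*(S;A,B)\le V^*(S;A,A)+d(A\to B)=I(S;A)+d(A\to B).\qquad ∎$$

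**Proof of Corollary 3.** (a) Given $Q\in\Delta$, adjoin $Y'$ with $(S,Y')\sim Q$. Replace the $Y_i$ by the $Y_i'$ one at a time. By Lemmas 5 and 7, applied in both directions, $V$ does not change.

(b) For every such $Y'$,
$$V(S;Y)=V(S;Y_1',\dots,Y_m')\le V(S;Y',\dots,Y')=I_Q(S;Y).$$

(c) Put $V=I(S;Y_1)+I(S;Y_2)-I_\cap(S;Y_1,Y_2)$. The Williams–Beer axioms give symmetry and (V1).

Let $Y_1$ be a function of $Y_1'$, and consider the three predictors $Y_1,Y_1',Y_2$. Their atoms define a nonnegative measure $\pi$ on the redundancy lattice. For a tuple $F$ of predictors, let $[F]$ be the set of nodes at or below the node $\{F\}$. By the definition of the atoms,
$$I(S;F)=\pi([F]),\qquad I_\cap(S;F,F')=\pi([F]\cap[F']).$$
Hence $V(S;F,F')=\pi([F]\cup[F'])$. Since $[Y_1]\subseteq[Y_1Y_1']$, refining $Y_1$ increases $V$ by an amount between $0$ and
$$\pi([Y_1Y_1']\setminus[Y_1])=I(S;Y_1')-I(S;Y_1).$$
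So (V2) holds, and (a) and (b) apply. ∎

## 4. Proof of the uniqueness theorem

Let $V$ satisfy (V1)–(V4). It remains to prove $V\ge V^*$. We convert the sources into exactly independent ones, where (V4) gives the value, and use the other axioms to bound the cost of the conversion.

Destroying correlation with a short random index is a standard covering idea [15, 16]. Here it is followed by a correction that makes the independence exact while preserving conditional independence.

**Lemma 8.** Let $A_1,\dots,A_m$ be conditionally independent given $T$, with values in finite abelian groups $G_i$. Put $G=\prod_iG_i$ and $\rho=\max_a\Pr(A=a)$. For $0<\eta\le\frac12$,

$$
V(T;A)\ge-\log\rho-\sum_iH(A_i\mid T)-\log\frac{4\log(2|G|)}{\eta^2}-mh(\eta)-\eta\log|G|.
$$

*Proof.* **Step 1: flattening.** Let $\nu$ be the law of $A$, and put $\kappa=\rho|G|\ge1$. Set
$$k=\lceil3\kappa\eta^{-2}\log(2|G|)\rceil\le4\kappa\eta^{-2}\log(2|G|).$$
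Choose $g_1,\dots,g_k$ independently and uniformly in $G$. For fixed $a$, the variables $\nu(a-g_j)/\rho$ lie in $[0,1]$ and have mean $1/\kappa$. By Chernoff's bound, their average exceeds $(1+\eta)/\kappa$ with probability at most $e^{-\eta^2k/(3\kappa)}\le1/(2|G|)$. By a union bound, we can fix the $g_j$ so that

$$
\nu'(a):=\frac1k\sum_j\nu(a-g_j)\le\frac{1+\eta}{|G|}\quad\text{for all }a\in G. \tag{5}
$$

Let $J$ be uniform on $\{1,\dots,k\}$ and independent of $(T,A)$. Put $B=A+g_J$, which has law $\nu'$. Each $B_i$ is a function of $(A_i,J)$. By (V2), (V3) and (V1),

$$
V(TJ;B)\le V(T;A)+V(J;J,\dots,J)=V(T;A)+\log k. \tag{6}
$$

**Step 2: exact correction.** By (5), $(1-\eta)\nu'\le1/|G|$. So the uniform law on $G$ equals $(1-\eta)\nu'+\eta\nu''$ for some probability law $\nu''$.

Draw $E\sim\mathrm{Bernoulli}(\eta)$ and $R\sim\nu''$, independent of each other and of everything else. Enlarge the target to $T'=(T,J,E,R)$. A system with target $(E,R)$ and constant sources has value $0$ by (V1). Hence $V(T';B)=V(TJ;B)$ by (V3).

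Let $C=B$ if $E=0$, and $C=R$ if $E=1$. Replacing the sources one at a time, Lemma 5 and (1) give

$$
V(T';C)\le V(TJ;B)+mh(\eta)+\eta\log|G|. \tag{7}
$$

The vector $C$ is uniform on $G$, so its coordinates are independent. They are also independent given $T'$: they are fixed shifts of the $A_i$ when $E=0$, and constants when $E=1$. By (V4),

$$
V(T';C)=\sum_i\big(\log|G_i|-(1-\eta)H(A_i\mid T)\big)\ge\log|G|-\sum_iH(A_i\mid T). \tag{8}
$$

Combine (6)–(8) with the bound on $k$. ∎

The minimization defining $V^*$ now appears through a count of types.

**Lemma 9.** Let the $Y_i$ be conditionally independent given $S$. Put $\Gamma=\sum_iH(Y_i\mid S)$ and $V^*=V^*(S;Y)$. Let $(S^n,Y^n)$ consist of $n$ independent copies. There are variables $A_i\in\mathcal Y_i^n$, conditionally independent given $S^n$, such that

$$
\Pr(A_i\ne Y_i^n)\to0,\qquad\max_a\Pr(A=a)\le e^{-n(V^*+\Gamma)+o(n)}.
$$

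*Proof.* Put $\delta=n^{-1/3}$. Call $s^n$ *good* if its empirical law is within $\delta$ of $P_S$ in every coordinate. Call $(s^n,y_i^n)$ *typical* if its empirical law is within $2\delta$ of $P_{SY_i}$ in every coordinate. By Chebyshev's inequality, $S^n$ is good with probability tending to $1$. Given any good $s^n$, the pair $(s^n,Y_i^n)$ is atypical with probability at most $|\mathcal S||\mathcal Y_i|/(4n\delta^2)\to0$.

Given $S^n=s^n$, draw the $A_i$ independently. If $s^n$ is good, use the law of $Y_i^n$ given $s^n$, conditioned on typicality. Otherwise use the uniform law. A maximal coupling for each $i$ gives $\Pr(A_i\ne Y_i^n)\to0$. For large $n$,

$$
\Pr(A=a)\le\prod_i|\mathcal Y_i|^{-n}+2^m\sum_{s^n}\ \prod_{t=1}^n\Big(P(s_t)\prod_iP_{Y_i|S}(a_{i,t}\mid s_t)\Big), \tag{9}
$$

where the sum is over those $s^n$ for which every $(s^n,a_i)$ is typical.

By typicality, each nonzero summand equals $e^{-n(H(S)+\Gamma)+O(n\delta)}$. Group the summands by the empirical law $Q$ of $(s^n,a)$. There are polynomially many such $Q$, and each accounts for at most $e^{nH_Q(S|Y)}$ sequences $s^n$.

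The pair marginals of $Q$ are within $2\delta$ of the $P_{SY_i}$, so every limit point of such laws lies in $\Delta$. By compactness and continuity of entropy,
$$H_Q(S\mid Y)\le H(S)-V^*+o(1)$$
uniformly. This gives the required bound for the sum in (9). The first term of (9) obeys the same bound, because
$$V^*+\Gamma\le I(S;Y)+\Gamma=H(Y)\le\sum_i\log|\mathcal Y_i|.\qquad ∎$$

**Proof of Theorem 1.** Lemma 6 gives existence, and Corollary 3(b) gives $V\le V^*$.

For the reverse inequality, Corollary 3(a) lets us assume that the sources are conditionally independent given $S$. Take $A$ from Lemma 9. By (V3), Lemma 5 and (1),
$$V(S^n;A)\le nV(S;Y)+o(n).$$
Fano's inequality gives $\sum_iH(A_i\mid S^n)\le n\Gamma+o(n)$. Identify each $\mathcal Y_i^n$ with a cyclic group and apply Lemma 8 with $\eta=1/n$. Since $\log|G|=O(n)$,
$$V(S^n;A)\ge n(V^*+\Gamma)-n\Gamma-o(n).$$
Dividing by $n$ and letting $n\to\infty$ gives $V\ge V^*$. ∎

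## 5. Every axiom is needed

We prove Theorem 4, beginning with the second additive decomposition. It uses the less-noisy order [17], which Gomes and Figueiredo [18] applied to information decomposition through a different construction.

### Construction

Fix the law of $S$ and consider channels from its support to finite sets. We write a channel and its output with the same letter. Write $C'\succeq C$ if $I(R;C')\ge I(R;C)$ for every joint law of an auxiliary variable $R$ and the channel input. In particular, a channel dominates each of its garblings. Define

$$
L(S;B\setminus A)=\inf\sum_j\big(I(S;C_j)-I(S;C_{j-1})\big)_+ ,
$$

over finite sequences of channels from $P_{A|S}$ to $P_{B|S}$ in which neighbours are comparable under $\succeq$. Put $V_L(S;A,B)=I(S;A)+L(S;B\setminus A)$.

**Basic properties.** Reversing sequences shows that $V_L$ is symmetric. Passing through the constant channel gives $L\le I(S;B)$. Passing through $P_{AB|S}$ gives $L\le I(S;B\mid A)$. So all four parts of the decomposition are nonnegative. Axiom (V1) is immediate. Appending one step between a source and its refinement, in either direction, gives (V2).

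**Additivity.** If $C'\succeq C$, then $C'\otimes F\succeq C\otimes F$ for every channel $F$, by conditioning on the output of $F$. Moving one factor at a time shows that $L$ is subadditive.

For the converse, let $S=(S_1,S_2)$ have independent coordinates. A channel $C$ on $S$ induces a channel $C^{(1)}$ from $S_1$ to $C$, and a channel $C^{(2)}$ from $S_2$ to $(C,S_1)$. Both operations preserve $\succeq$. The first precomposes with a fixed channel, and for the second one conditions on $S_1$. Also
$$I(S;C)=I(S_1;C^{(1)})+I(S_2;C^{(2)}).$$
Each increment in an admissible sequence thus splits into two increments of the same sign, so their positive parts add. For a product channel, the induced channels are equivalent under garbling to the two factors. Hence $L$ is superadditive, and (V3) holds.

**Coarsening the target.** Let $S=f(T)$, and let $C'\succeq C$ be channels on $T$. The induced channels on $S$ are ordered in the same way, and $I(T;C'\mid S)\ge I(T;C\mid S)$. By the chain rule, passing to $S$ does not increase any positive increment. Therefore

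$$
L(S;B\setminus A)\le L(T;B\setminus A). \tag{10}
$$

Equality holds if both endpoint channels depend on $T$ only through $S$, because sequences on $S$ then lift to $T$.

**Identity.** For $T=(A,B)$, inequality (10) gives
$$H(B\mid A)\ge L(T;B\setminus A)\ge L(B;B\setminus A)\ge H(B)-I(A;B).$$
So the redundancy equals $I(A;B)$, which is the identity axiom.

**Continuity.** Let $P,P'$ be laws on the same alphabets, at total variation distance $\varepsilon\le\frac16$. Couple their targets $S,S'$ to differ with probability at most $\varepsilon$, and put $T=(S,S')$. Generate one pair of sources from $S$ according to $P$, and another from $S'$ according to $P'$.

By the equality case of (10), both values of $V_L$ can be computed with target $T$. Given $T$, the two pairs can be coupled to differ with overall probability at most $3\varepsilon$. By Lemma 5 and (1), the difference of the values tends to $0$ with $\varepsilon$.

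**Difference from BROJA.** We use a standard pair of channels [20]. Let $S$ be a uniform bit. Let $A$ be $S$ flipped with probability $\frac14$, and let $B$ be $S$ erased with probability $\frac23$.

For a Bernoulli$(x)$ input, the information in $B$ minus that in $A$ is $\frac13h(x)-h(y)+h(\frac14)$, where $y=\frac14+\frac x2$. Its second derivative is
$$-\frac1{3x(1-x)}+\frac1{4y(1-y)}<0,$$
because $y(1-y)\ge x(1-x)$. By Jensen's inequality, $B\succeq A$.

However, $A$ is not a garbling of $B$, since the smallest error probability in guessing $S$ from $B$ is $\frac13>\frac14$. So $I_Q(S;A\mid B)>0$ throughout the compact set $\Delta$, and

$$
V_L(S;A,B)=I(S;B)<V^*(S;A,B). \tag{11}
$$

Thus (V4) cannot be dropped.

### The other axioms

Each function below satisfies all the requirements except the one listed.

| Requirement dropped | Function |
|---|---|
| (V1) | $I(S;Y_1)+I(S;Y_2)$ |
| Upper bound in (V2) | $I(S;Y_1,Y_2)$ |
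| Lower bound in (V2) | $I(S;Y_1)+I(S;Y_2)-I(S;Y_1\wedge Y_2)$ |
| (V3) | $\max_iI(S;Y_i)$ if $S$ takes at most two values, and $V^*$ otherwise |

The first two rows are immediate. In the third, $Y_1\wedge Y_2$ is the finest common function of the sources. It is refined when a source is refined, it factorizes over independent systems, and it is constant for independent sources.

For the last row, (V1), (V2) and (V4) each involve a single target. If $S$ is binary and the hypothesis of (V4) holds, then for all $y_1,y_2$,
$$0=P(y_1,y_2)-P(y_1)P(y_2)=P_S(0)P_S(1)\prod_{i=1}^2\big(P(y_i\mid1)-P(y_i\mid0)\big).$$
So one source is independent of $S$, and the maximum equals the sum.

The first three functions differ from $V^*$ on two conditionally independent copies of the noisy bit $A$. The last differs by (11). This proves Theorem 4. ∎

## 6. Non-exempt disparity

In [1], a protected attribute $Z$ and mutually independent latent factors $U$, also independent of $Z$, determine the features. The features determine a decision $\hat Y$. Some features, $X_c$, are declared critical. The *visible* disparity is $I(Z;\hat Y)$, and the *total* disparity is $I(Z;\hat Y,U)$. The proposed non-exempt parts of these are, respectively, $UI(Z;\hat Y\setminus X_c)$ and

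$$
M^*=\min_{U=U_a\sqcup U_b}UI\big((Z,U_a);(\hat Y,U_b)\setminus X_c\big). \tag{12}
$$

Theorem 1 of [1] and its proof show that $M^*\ge UI(Z;\hat Y\setminus X_c)$ and that $M^*$ has six properties:

1. It vanishes when the total disparity does.
2. It is positive when $UI(Z;\hat Y\setminus X_c)>0$.
3. It is positive in their XOR masking example, and it vanishes if $(Z,U_a)-X_c-(\hat Y,U_b)$ is a Markov chain for some split.
4. It equals the total disparity when no feature is critical.
5. It does not increase as more features become critical.
6. It vanishes when all features are critical.

Let $M(Z;\hat Y\mid X_c)$ be any real function of the joint law, unchanged by relabelling, intended to measure visible non-exempt disparity. Its exempt part is $I(Z;\hat Y)-M$. Consider these requirements.

- **(F1)** If $\hat Y=X_c$, then $M=0$.
- **(F2)** Replacing $\hat Y$ by a function of $\hat Y$ increases neither the exempt nor the non-exempt part.
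- **(F3)** Declaring a further feature $X'$ critical lowers $M$ by an amount between $0$ and $I(Z;X'\mid X_c)$.
- **(F4)** $M$ is additive over independent decision problems.
- **(F5)** If $\hat Y$ and $X_c$ are independent, both overall and within each protected group, then nothing is exempt.

**Theorem 10.**

(a) The only measure satisfying (F1)–(F5) is $UI(Z;\hat Y\setminus X_c)$.

(b) The counterfactual measure is a minimal total leakage:
$$
M^*=\min_{U=U_a\sqcup U_b}\ \inf\sum_t I(Z,U_a;W_t\mid W_{t-1}),
$$
where the infimum is over all paths from $X_c$ to $(\hat Y,U_b)$.

(c) Properties 1–6 together with additivity do not determine a measure. A continuum of measures satisfies them.

*Proof.* (a) Put $V(Z;\hat Y,X_c)=I(Z;X_c)+M$. Then (F1) is (V1), (F2) and (F3) are (V2) in the two arguments, (F4) is (V3), and (F5) is (V4). Apply Theorem 1.

(b) Apply Theorem 2 to each split.

(c) Define $M^L$ by replacing $UI$ with $L$ in (12), and put $M_t=(1-t)M^*+tM^L$ for $0\le t<1$.

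By Corollary 3(b), $0\le M^L\le M^*$. So $M_t$ has the same zeros as $M^*$, which gives Properties 1, 2, 3 and 6. Property 4 holds because $L$ and $UI$ both reduce to mutual information when $X_c$ is constant. Property 5 follows from (V2). Additivity follows from (V3), since a split for two independent models is a pair of splits.

To see that the $M_t$ are distinct, realize the example of (11) with $Z=S$, $X_c=A$ and $\hat Y=B$. Take the flip and erasure indicators as the latent factors. As a channel from $Z$, the pair $(\hat Y,U)$ is equivalent to $B$. The split $U_a=\varnothing$ gives
$$M^L\le I(S;B)-I(S;A)<UI(S;B\setminus A)\le M^*.\qquad ∎$$

**Audits of separate stages do not compose.** Let $Z,U_1,U_2$ be independent uniform bits, with $X_c=Z+U_1$ and $\hat Y=Z+U_2$. The decision violates conditional statistical parity by $I(Z;\hat Y\mid X_c)=\frac14$ bit. Yet Lemma 7 gives a path from $X_c$ to $\hat Y$ whose stagewise violations have an arbitrarily small sum. By Lemma 5, every measure satisfying (F1) and (F2) reports no visible non-exempt disparity here. Rejecting that verdict means rejecting one of those two requirements.

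**Scope.** Part (a) determines the visible measure and the functional used inside (12). The minimization over splits remains a modelling choice of [1], which we do not derive.

The analogue of (F2) for the total disparity is in fact incompatible with Properties 2 and 3. Take $X_c=Z+U_1$, with $U_1$ also available as a non-critical feature. The decisions $(X_c,U_1)$ and $X_c$ have the same total disparity. The first has positive non-exempt disparity by Property 2, and the second has none by Property 3. So post-processing increases the exempt part.

For $m\ge3$, Theorem 1 determines union information and synergy. It does not give nonnegative atoms on the full Williams–Beer lattice, which [8] rules out for measures with the identity property. All results concern finite alphabets.
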